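\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\F{{\mathbb F}}
\newcommand\dee{\partial}
\newcommand\Om{\Omega}
\newcommand\Ohat{\widehat\Omega}
\newcommand\Lb{\overline{L}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\dv{\operatorname{div}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Double quadrature domains in $\C^n$]
{Double quadrature domains and Szeg\H o coordinates in several complex variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every smoothly bounded domain in $\C^n$, $n\ge2$, is a
$C^\infty$ limit of domains that are quadrature domains for both volume
and boundary surface measure. No pseudoconvexity is assumed, and the
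approximating domains have all holomorphic polynomials in both their
Bergman span and their Szeg\H o span. When the domain is strictly
pseudoconvex and $n\ge3$, a double quadrature domain can be reached by a
biholomorphic map arbitrarily close to the identity. These results carry
the planar density theorem of Bell, Gustafsson, and Sylvan to higher
dimensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
On the unit ball of $\C^n$, a holomorphic function can be integrated in two
ways by evaluating it at a single point: its mean over the ball and its
mean over the sphere both equal its value at the center. We will show that
an arbitrarily small deformation gives any smooth domain a pair of
identities of this kind.

By a {\it smooth domain\/} we mean a bounded connected open set
$\Om\subset\C^n$ with $C^\infty$ boundary. Let $H^2(\Om)$ be its Bergman
space and $H^2(b\Om)$ its Hardy space with respect to Euclidean surface
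measure $d\sigma$ (see \cite{St}). Let $A^\infty(\Om)$ consist of the
holomorphic functions in $C^\infty(\overline\Om)$. We call $\Om$ a
{\it double quadrature domain\/} if each of the functionals
$$h\mapsto\int_\Om h\,dV\ \text{ on }H^2(\Om),\qquad
h\mapsto\int_{b\Om}h\,d\sigma\ \text{ on }H^2(b\Om)$$
is a finite linear combination of values of $h$ and its derivatives at
points of $\Om$.

Let $K(z,w)$ and $S(z,w)$ be the Bergman and Szeg\H o kernels. The
{\it Bergman span\/} $\mathcal K_a$ at a point $a\in\Om$ is the linear span
of the functions $\dee_{\bar w}^\alpha K(\cdot,w)|_{w=a}$. The
{\it Szeg\H o span\/} $\mathcal S_a$ is formed in the same way from $S$.
These are the functions that represent finite combinations of derivatives
at $a$. Thus $\Om$ is a double quadrature domain as soon as
$1\in\mathcal K_a\cap\mathcal S_a$.

In the plane, the theory begun by Aharonov and Shapiro \cite{AS} led to
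Gustafsson's density theorems for area \cite{G} and for arc length
\cite{G2}. Bell, Gustafsson, and Sylvan \cite{BGS} proved that every smooth
planar domain is mapped onto a double quadrature domain by a conformal map
close to the identity. They also proved that planar double quadrature
domains have all polynomials in their Bergman and Szeg\H o spans. Their
method rests on the Schottky double, which is not available when $n\ge2$.

The study of quadrature domains in $\C^n$ was proposed by Sakai (see
\cite{EGKP}) and taken up by Bell \cite{B2}, who suggested that density
theorems should hold there too. For the volume identity, Haridas and Verma
\cite{HV} proved density among certain product and Hartogs domains, and
Legg \cite{L} showed that smooth convex domains are biholomorphic to
quadrature domains. The volume identity can also be studied with harmonic
test functions (see \cite{EGKP}), but that condition is a determined free
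boundary problem and leaves no functional freedom for a second identity.

Bell singled out the domains whose Bergman span contains every holomorphic
polynomial, and called them {\it Quadrature domains}, with a capital Q.
When $n\ge2$ this is strictly stronger than the volume identity \cite{L}.
The examples known to us come from domains with a circle action, products
of planar domains, and holomorphic images of these. Our main theorem shows
that Quadrature domains are dense, even when the same demand is made of the
Szeg\H o span.

\begin{thm}
\label{thmA}
Suppose that $\Om$ is a smooth domain in $\C^n$, $n\ge2$, and that
$a\in\Om$. There are smooth domains $\Om'$, arbitrarily $C^\infty$ close to
$\Om$, such that every holomorphic polynomial belongs to both
$\mathcal K_a(\Om')$ and $\mathcal S_a(\Om')$. In particular, double
quadrature domains are dense among all smooth domains in $\C^n$.
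\end{thm}

The domains $\Om'$ share the following properties with the ball.

$\bullet$ For both $dV$ and $d\sigma$, the Gram matrix of the monomials
$(z-a)^\alpha$ has only finitely many non-zero entries in each row.

$\bullet$ The Bergman and Szeg\H o projections map every polynomial in $z$
and $\bar z$ into $\mathcal K_a$ and $\mathcal S_a$, respectively.

$\bullet$ The components of any biholomorphic map from a bounded domain onto
$\Om'$ are quotients of elements of the Bergman span of that domain (see
\cite[\S3]{L}).

Nearby domains in $\C^n$ are seldom biholomorphic, so it is a separate
question whether a double quadrature domain can be reached by a holomorphic
change of variables. Such a map is the counterpart of the simultaneous
Bergman and Szeg\H o coordinates of \cite{BGS}.

\begin{thm}
\label{thmB}
Suppose that $\Om$ is a smooth strictly pseudoconvex domain in $\C^n$,
$n\ge3$, and that $a\in\Om$. There are biholomorphic maps $F$, arbitrarily
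close to the identity in $C^\infty(\overline\Om)$, such that $F(\Om)$ is a
double quadrature domain with the single node $F(a)$.
\end{thm}

We do not know whether Theorem~\ref{thmB} holds when $n=2$.

Bell \cite{B2} conjectured that a Quadrature domain with the mean value
property is biholomorphic to a complete circular domain. Haridas and
Janardhanan \cite{HJ} gave a counterexample, which is invariant under a
weighted circle action. Our method shows that no continuous symmetry is
needed.

\begin{thm}
\label{thmC}
For $n\ge2$ there are smooth domains $\Om'$, arbitrarily $C^\infty$ close
to the unit ball, which have all holomorphic polynomials in
$\mathcal K_0\cap\mathcal S_0$, satisfy
$\int_{\Om'}h\,dV=\operatorname{vol}(\Om')\,h(0)$ on $H^2(\Om')$, and admit
no non-trivial one-parameter group of automorphisms.
\end{thm}

In \S\ref{sec2} we turn finitely many quadrature identities into a system
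of differential equations on the boundary. In \S\ref{sec3} we invert its
linearization, following the idea of Nash and Gromov \cite[\S2.3.8]{Gr}
that a generic underdetermined operator can be inverted by differentiation.
Our system is not generic in Gromov's sense, and the algebraic fact we need
is proved in \S\ref{sec5}. It holds because a hypersurface depends on a
function of $2n-1$ variables, while a holomorphic function has only $n$.
Theorem~\ref{thmA} follows in \S\ref{sec4} by an infinite sequence of
applications of the Nash--Moser theorem. Theorems~\ref{thmB}
and~\ref{thmC} are proved in \S\ref{sec6} and \S\ref{sec7}.

\section{Quadrature identities as equations on the boundary}
\label{sec2}
We use the tame spaces and smooth tame maps of Hamilton \cite{H}. Banach
spaces, spaces of smooth sections over compact manifolds, and their tame
direct summands are tame. Nonlinear differential operators, composition of
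smooth maps, and composites of smooth tame maps are smooth tame. We need
the implicit function theorem with quadratic error
\cite[Theorem~III.3.3.1]{H}.

\begin{thm}[Hamilton]
\label{NM}
Let $A(x,y)$ be a smooth tame map between tame spaces, defined near a point
$(x_0,y_0)$ at which it vanishes. Suppose that near this point
$$D_xA(x,y)R(x,y)f=f+Q(x,y)\{A(x,y),f\},$$
where $R$ and $Q$ are smooth tame families of linear and bilinear maps.
Then for $y$ near $y_0$ the equation $A(x,y)=0$ has a solution that depends
smoothly on $y$ and lies in any preassigned neighborhood of $x_0$.
\end{thm}

Until the end of \S\ref{sec5} we take $a=0$ and write $m=2n-1$. Let $M$ be
the outer boundary of $\Om$, a connected hypersurface. For an embedding
$\iota:M\to\C^n$ close to the inclusion, let $\Om_\iota$ be the domain with
outer boundary $\iota(M)$ and the same inner boundary as $\Om$. Let
$\Ohat_\iota$ be the whole interior of $\iota(M)$. Holomorphic functions on
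$\Om_\iota$ extend to $\Ohat_\iota$ by Hartogs' theorem.

We pull back to $M$ the coordinates $z_k$, the outward unit normal
$\nu=(\nu_1,\dots,\nu_n)\in\C^n$, the mean curvature $\kappa=\dv\nu$, the
area form $\sigma$, and the complex tangent vector fields
$$\Lb_k=\frac{\dee}{\dee\bar z_k}-\nu_k\sum_i\bar\nu_i\frac{\dee}{\dee\bar z_i},
\qquad
Z_k=\frac{\dee}{\dee z_k}-\bar\nu_k\sum_i\bar\nu_i\frac{\dee}{\dee\bar z_i},
\qquad Z=\sum_k\nu_kZ_k.$$
All of these depend on $\iota$. We write $L_k$ for the conjugate of $\Lb_k$,
and $Z^\beta$ for $Z_1^{\beta_1}\cdots Z_n^{\beta_n}$. On holomorphic
functions, $Z_k$ acts as $\dee/\dee z_k$ and $Z$ acts as the normal
derivative $\dee_\nu$. A tangent field $Y$ that annihilates
$z_1,\dots,z_n$ equals $\sum(Y\bar z_k)\Lb_k$. This applies in particular
to $[Z_i,Z_k]$ and $[Z_i,\Lb_k]$.

The transpose $P^t$ of a differential operator acts on $m$-forms by
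$\int hP^tf=\int(Ph)f$. An $m$-form will be called {\it negligible\/} if it
can be written $\sum\Lb_k^t\theta_k$.

For a vector field $U$ of type $(0,1)$ defined near $\iota(M)$, let
$$\Phi(U)=\iota^*(U\lrcorner\,dV)=(U\cdot\nu)\,\sigma$$
be its flux form. Note that $\dv(hU)=h\dv U$ when $h$ is holomorphic. If
$\eta$ is a distribution with compact support and $N$ is the fundamental
solution of the Laplacian, put
$$B[\eta]=4\sum_k\frac{\dee(N*\eta)}{\dee z_k}\frac{\dee}{\dee\bar z_k}.$$
Then $\dv B[\eta]=\eta$. Hence, for holomorphic $h$, the flux of $hB[\eta]$
out of a domain containing the support of $\eta$ is $\eta(h)$. Let
$\eta_\beta(h)=\dee_z^\beta h(0)/\beta!$ and $E_\beta=B[\eta_\beta]$.

We index the desired identities by pairs $j=(\epsilon,\alpha)$, where
$\epsilon\in\{0,1\}$ and $\alpha$ is a multi-index. Put
$(p_j,q_j)=(\bar z^\alpha,0)$ if $\epsilon=0$, and
$(p_j,q_j)=(0,\bar z^\alpha)$ if $\epsilon=1$. Let
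$$I_j(h)=\int_{\Om_\iota}p_jh\,dV+\int_{b\Om_\iota}q_jh\,d\sigma,$$
where $h$ is in the Bergman space if $\epsilon=0$ and in the Hardy space if
$\epsilon=1$. Theorem~\ref{thmA} asks that every $I_j$ be a finite
combination of the $\eta_\beta$.

Given smooth $(0,1)$ fields $U_j$, smooth $m$-forms $\theta_{jk}$, and
complex numbers $c_{j\beta}$, we write $X=(\iota,\theta,c)$ and define
\begin{equation}
\label{Aj}
A_j(X;U)=\Phi(U_j)+q_j\sigma+\sum_k\Lb_k^t\theta_{jk}
+\sum_{|\beta|\le|\alpha|}c_{j\beta}\Phi(E_\beta).
\end{equation}
We call $(X;U)$ a {\it solution\/} for a set of indices $J$ if, for each
$j\in J$, we have $A_j=0$ and $\dv U_j=p_j$ near $\iota(M)$.

For a solution, choose a cutoff $\chi$ that equals one near $\iota(M)$ and
is supported in a thin collar on which $\dv U_j=p_j$. Put
$$\mu_j(h)=\int_{\Om_\iota}h\,\bigl(p_j-\dv(\chi U_j)\bigr)\,dV
+\int_{b\Om_\iota\setminus\iota(M)}q_jh\,d\sigma.$$
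This is a measure with compact support in $\Ohat_\iota$, and it does not
change when $\iota$ is moved slightly. Its action on holomorphic functions
is independent of $\chi$. Replacing $U_j$ by $U_j-B[\eta]$, with $\eta$
compactly supported in $\Ohat_\iota$, adds $\eta$ to that action.

\begin{lem}
\label{cert}
For a solution, $I_j=\mu_j-\sum_{|\beta|\le|\alpha|}c_{j\beta}\eta_\beta$.
\end{lem}

\begin{proof}
We may absorb the $E_\beta$ into $U_j$ and assume $c=0$. Let $M_t$ be the
parallel hypersurface at distance $t$ inside $\iota(M)$. Extend
$Y=\sum_k(\theta_{jk}/\sigma)\Lb_k$ to a smooth $(0,1)$ field tangent to
all the $M_t$. Then $\int_{M_t}h\dv_{M_t}Y\,d\sigma=0$ for holomorphic $h$.
The equation $A_j=0$ says that $U_j\cdot\nu+q_j-\dv_{M_t}Y$ vanishes at
$t=0$. Therefore
$$\Big|\int_{M_t}h\,(U_j\cdot\nu+q_j)\,d\sigma\Big|
\le Ct\int_{M_t}|h|\,d\sigma.$$
Since $h$ is integrable on $\Om_\iota$, the right side tends to zero along
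some sequence $t\to0$. Apply the divergence theorem to $h\chi U_j$ inside
$M_t$ and pass to the limit. When $\epsilon=1$, we use here that Hardy
functions attain their boundary values in $L^2$.
\end{proof}

\section{The linearized equations}
\label{sec3}
Let $J_d$ be the set of indices with $|\alpha|\le d$. In this section $J$
is either $J_d$ or the one-element set $J_*=\{(0,0)\}$, for which we take
$d=0$. For a real function $V$ and complex functions $h=(h_j)_{j\in J}$ on
$M$, put
\begin{align*}
\ell_j(V)&=V(p_j+\dee_\nu q_j+\kappa q_j)\sigma+Z^t(Vq_j\sigma),\\
\mathcal Dh&=\sum_{j\in J}(p_j+\dee_\nu q_j+\kappa q_j+q_jZ)h_j.
\end{align*}
Thus $\sum\int h_j\ell_j(V)=\int V(\mathcal Dh)\sigma$. If the $h_j$ are
holomorphic, then
\begin{equation}
\label{uv}
\re\mathcal Dh=u+\dee_\nu v+\kappa v,\qquad
u=\re\sum p_jh_j,\quad v=\re\sum q_jh_j.
\end{equation}

\begin{lem}
\label{var}
If $\dv U_j=p_j$ on $\iota(M)$, the derivative of $A_j$ in the direction
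$\dot\iota=V\nu$ is
$$\ell_j(V)-Z^t(VA_j)+\sum_k\Lb_k^t\psi_{jk},$$
where $\psi_{jk}$ is linear in $V$ and smooth tame in $(X,U,V)$.
\end{lem}

\begin{proof}
The derivative of $q_j\sigma$ is $V(\dee_\nu q_j+\kappa q_j)\sigma$.

Differentiating $\Lb_kz_i=0$ shows that the derivative of $\Lb_k$ differs
from $[VZ,\Lb_k]$ by a field that annihilates the $z_i$. On transposing, we
find that the derivative of $\Lb_k^t\theta$ is $-Z^t(V\Lb_k^t\theta)$ plus
a negligible form.

Finally, write $V\nu=VZ+W$, where $W$ is of type $(0,1)$. By Cartan's
formula, the derivative of $\Phi(U)$ is
$$V(\dv U)\sigma-Z^t(V\Phi(U))-Y^t\sigma,\qquad
Y=(U\cdot\nu)W-(W\cdot\nu)U.$$
The field $Y$ is tangent and of type $(0,1)$, so $Y^t\sigma$ is negligible.
The lemma follows on adding these contributions. The forms $\psi_{jk}$ are
explicit differential expressions in the data.
\end{proof}

We say that $\iota_0$ is {\it regular for $J$\/} if the following two
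conditions hold. Both persist under small changes of $\iota_0$.

\smallskip
(R1) For each $j\in J$ and $|\beta|=d+1$ there is an identity
$$Z^\beta h_j=\sum_{i\in J}\sum_k\bigl(P_{ik}\Lb_kh_i+P'_{ik}L_k\bar h_i\bigr)
+P''(\re\mathcal Dh),$$
valid for all smooth $h$ and all $\iota$ near $\iota_0$. Here the $P$'s are
linear differential operators whose coefficients are smooth functions of
the point of $M$ and of a finite jet of $\iota$.

(R2) If the $h_j$ are holomorphic polynomials of degree at most $d$ and
$\re\mathcal Dh=0$ on $\iota_0(M)$, then the polynomials $u$ and $v$ in
\eqref{uv} vanish on $\C^n$.

\begin{lem}
\label{inv}
Suppose that $\iota_0$ is regular for $J$. For $\iota$ near $\iota_0$, the
real linear operators
$$\mathcal A_\iota(V,\vartheta,c)=\Bigl(\ell_j(V)+\sum_k\Lb_k^t\vartheta_{jk}
+\sum_{|\beta|\le|\alpha|}c_{j\beta}\Phi(E_\beta)\Bigr)_{j\in J}$$
have a smooth tame family of right inverses. Moreover, every jet of a real
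function at a point $x\in M$ is the jet of $V$ for some $(V,\vartheta,c)$ in
the kernel of $\mathcal A_{\iota_0}$.
\end{lem}

\begin{proof}
Let $f=(f_j)$ be the right hand side. We first remove its moments
$\int z^\beta f_j$, $|\beta|\le d$. Suppose that the forms
$\mathcal A_{\iota_0}(V,0,c)$ did not realize all values of these moments.
Then there would be polynomials $h_j$ of degree at most $d$, not all zero,
with $\re\sum\int h_j\mathcal A_{\iota_0}(V,0,c)_j=0$ for all $V$ and $c$.
Varying $c$ shows that $h_{(\epsilon,\alpha)}$ contains only monomials
$z^\beta$ with $|\beta|>|\alpha|$. Varying $V$ shows that
$\re\mathcal Dh=0$, so $u=v=0$ by (R2). But the monomials
$\bar z^\alpha z^\beta$ with $|\beta|>|\alpha|$ and their conjugates are all
distinct, so $h=0$, a contradiction. Thus a fixed finite dimensional space
of pairs $(V,c)$ is mapped isomorphically onto the space of moments, for all
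$\iota$ near $\iota_0$. We may therefore assume that the moments of $f$
vanish.

Write $\equiv$ for equality modulo negligible forms. By the commutator
relations of \S\ref{sec2}, the $Z_i^t$ preserve negligible forms and commute
modulo them. We claim that for $0\le s\le d+1$,
\begin{equation}
\label{expand}
f_j\equiv\sum_{|\beta|=s}(Z^\beta)^tf_{j\beta}.
\end{equation}
This is trivial for $s=0$. If it holds for some $s\le d$, pairing with
$z^\beta$ gives $\int f_{j\beta}=0$. Since $M$ is connected, the Green
operator of a fixed metric provides a primitive of $f_{j\beta}$, which we
write as $-Y\lrcorner\,\sigma$. Then
$f_{j\beta}=Y^t\sigma\equiv\sum_iZ_i^t((Yz_i)\sigma)$, and \eqref{expand}
follows for $s+1$.

It remains to treat the right hand side that has $(Z^\beta)^tg$ in the
$j$th place and zero elsewhere, with $|\beta|=d+1$. Multiply (R1) by $g$,
integrate, and take real parts. Since $h$ is arbitrary, we find that this
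right hand side equals $\mathcal A_\iota(V,\vartheta,0)$, where
\begin{equation}
\label{explicit}
V\sigma=\re\,(P'')^tg,\qquad
\vartheta_{ik}=P_{ik}^tg+\overline{(P'_{ik})^tg}.
\end{equation}
Every operation we have used is smooth tame.

For the last assertion, let $V_1$ have the given jet. It suffices to solve
$\mathcal A_{\iota_0}(V,\vartheta,c)=-\ell(V_1)$ with $V$ flat at $x$. The
argument about moments works equally well with functions $V$ that vanish
near $x$. Since $n\ge2$, some $\Lb_k$ is non-zero at $x$, so the equation
$\Lb_k^t\vartheta=f_{j\beta}$ can be solved in formal power series there.
By Borel's theorem, we may change the forms $f_{j\beta}$, $|\beta|=d+1$, by
negligible forms so as to make them flat at $x$. The function $V$ in
\eqref{explicit} is then flat at $x$.
\end{proof}

Lemmas~\ref{var} and~\ref{inv} supply the hypothesis of Theorem~\ref{NM}
whenever $\dv U_j=p_j$ on $\iota(M)$. Indeed, let $(V,\vartheta,c)$ be the
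right inverse applied to $f$, and put $Rf=(V\nu,\vartheta-\psi,c)$. Then
\begin{equation}
\label{quad}
(D_XA\,Rf)_j=f_j-Z^t(VA_j).
\end{equation}
The next lemma allows us to prescribe the direction of a deformation, and
to use fields that have the correct divergence only in a shrinking collar.

\begin{lem}
\label{scale}
Let $A=(A_j)_{j\in J}$. Suppose that $A(X_0;U^0)=0$, with $\iota_0$ regular
for $J$. Let $U^\delta=U^0+O(\delta^3)$ be a smooth family of fields on a
fixed neighborhood of $\iota_0(M)$, with $\dv U_j^\delta=p_j$ at distance at
most $|\delta|$ from $\iota_0(M)$. Let $W_t\in\ker D_XA(X_0;U^0)$ depend
linearly on a finite dimensional real parameter $t$. Then there is a smooth
$Y(t,\delta)$, defined near $(0,0)$, such that
$$A\bigl(X_0+\delta W_t+\delta^2Y(t,\delta);U^\delta\bigr)=0.$$
\end{lem}

\begin{proof}
The smooth tame map $G(Y,t,\delta)=A(X_0+\delta W_t+\delta^2Y;U^\delta)$
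vanishes at $\delta=0$, and so does $\dee_\delta G$. Hence
$$\widetilde A=\delta^{-2}G=\int_0^1(1-s)\,(\dee_\delta^2G)(Y,t,s\delta)\,ds$$
is smooth tame. It vanishes at the origin, and $D_Y\widetilde A=D_XA$. Near
the origin the perturbed hypersurface lies within $|\delta|$ of
$\iota_0(M)$. So \eqref{quad} holds, with error
$-\delta^2Z^t(V\widetilde A_j)$, and Theorem~\ref{NM} applies to
$\widetilde A$.
\end{proof}

\section{Density of double quadrature domains in $\C^n$}
\label{sec4}
The proof of Theorem~\ref{thmA} depends on the fact that regularity is
generic. We state this now and prove it in the next section.

\begin{lem}
\label{generic}
For each $d\ge0$ and all large $k$, there are subsets $\mathcal B$ and
$\mathcal B'$ of the manifold of $k$-jets of oriented real hypersurfaces in
$\C^n$ with the following properties. The set $\mathcal B$ lies in a finite
union of submanifolds of codimension greater than $m$, and $\mathcal B'$ has
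measure zero. If no jet of $\iota(M)$ lies in $\mathcal B$ and some jet lies
outside $\mathcal B'$, then $\iota$ is regular for $J_d$.
\end{lem}

Say that an index $j$ of a solution is {\it settled\/} if, for all $\iota'$
near $\iota$, the measure $\mu_j$ acts on holomorphic functions on
$\Ohat_{\iota'}$ as a fixed finite combination of the $\eta_\beta$.

Let $J$ be empty, or $J_*$, or $J_{d-1}$. Suppose we have a solution for
$J$ whose embedding is regular for $J$ and whose indices are all settled.
(For the empty set, any embedding qualifies.) In three steps we will
produce such a solution for $J_d$. The old fields $U_j$ will be kept, and
the changes in $\iota$ and in the old $\theta_{jk}$ and $c_{j\beta}$ will be
as small as we wish. The old indices therefore remain settled.

\smallskip
{\it Step 1. We make the embedding regular for $J_d$.}
Take $k$ as in Lemma~\ref{generic}. By Lemmas~\ref{var} and~\ref{inv} and
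the compactness of $M$, there is a finite dimensional linear family
$W_t\in\ker D_XA$, with first component $V_t\nu$, such that
$t\mapsto j_x^kV_t$ is onto for every $x\in M$. Apply Lemma~\ref{scale}
with $U^\delta=U$. We obtain solutions for $J$ whose hypersurfaces are the
normal graphs over $\iota(M)$ of functions $\delta V_t+O(\delta^2)$, the
error being smooth in all variables. (If $J$ is empty, take any $V_t$ with
the stated jet property and use the graphs of $\delta V_t$.)

Fix a small $\delta\ne0$. The map that sends $(x,t)$ to the $k$-jet of the
hypersurface over $x$ is then a submersion. The preimage of $\mathcal B$ has
codimension greater than $\dim M$, so its projection to the $t$-space has
measure zero. The preimage of $\mathcal B'$ has measure zero. Hence almost
every small $t$ gives an embedding that is regular for $J_d$. We rename it
$\iota$.

\smallskip
{\it Step 2. We extend the solution to $J_d$.}
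Let $\rho$ be the signed distance to $\iota(M)$, and extend $\nu$ as its
gradient. The $(0,1)$ field $\mathbf n=2\sum\bar\nu_k\,\dee/\dee\bar z_k$
satisfies $\mathbf n\rho=1$. For each new index $j$, we can therefore solve
$\dv(f\mathbf n)=p_j$ in formal powers of $\rho$, with $f=-q_j$ on
$\iota(M)$. Borel's theorem gives a smooth field $U_j^0=f\mathbf n$ such that
$e_j=\dv U_j^0-p_j$ is flat on $\iota(M)$. With $\theta_{jk}=0$ and
$c_{j\beta}=0$, we have $A_j=0$.

Let $\chi_0\in C_0^\infty(\R)$ equal one on $[-1,1]$, and put
$$U_j^\delta=U_j^0-B[\chi_0(\rho/\delta)e_j]\qquad(\delta\ne0).$$
Because $e_j$ is flat, this is a smooth family that agrees with $U_j^0$ to
infinite order at $\delta=0$. Its divergence is $p_j$ where
$|\rho|\le|\delta|$. Apply Lemma~\ref{scale} to $J_d$, with $W_t=0$ and the
old fields held fixed. The hypersurface moves by $O(\delta^2)$, so for small
$\delta\ne0$ we obtain a solution for $J_d$. Its embedding is still regular.

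\smallskip
{\it Step 3. We settle the new indices.}
Choose a connected open set $\Om_*\Subset\Ohat_\iota$ containing $0$ and the
supports of the new $\mu_j$. On $H^2(\Om_*)$, each $\mu_j$ is represented by
a function $g_j$. The Bergman span of $\Om_*$ at $0$ is dense in
$H^2(\Om_*)$, since a function orthogonal to it vanishes to infinite order
at $0$. Choose $g_j'$ in this span close to $g_j$. Let $\lambda_j$ be
$\overline{g_j'-g_j}$ on $\Om_*$ and zero elsewhere. On holomorphic
functions, $\mu_j+\lambda_j$ is a finite combination of the $\eta_\beta$.

Replace $U_j$ by $U_j-B[\lambda_j]$. On a fixed collar disjoint from
$\overline{\Om_*}$, this field has divergence $p_j$, and $B[\lambda_j]$ is a
continuous linear function of $\lambda_j\in L^2(\Om_*)$ with values in
$C^\infty$. By \eqref{quad}, Theorem~\ref{NM} applies with the $\lambda_j$
as parameters. It gives a nearby solution for $J_d$, and all of its indices
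are settled.

\smallskip
We can now prove Theorem~\ref{thmA}. Start with the inclusion of $M$ and the
empty index set, and carry out the three steps for $d=0,1,2,\dots$. Choose
the successive changes so small that $\iota$, each $\theta_{jk}$, and each
$c_{j\beta}$ converge in $C^\infty$, and so that the limit embedding lies in
a prescribed neighborhood of the inclusion. Once an index $j$ is settled,
keep all later embeddings in a closed neighborhood on which $\mu_j$ is
unchanged, remains a finite combination of the $\eta_\beta$, and
$\dv U_j=p_j$ near the hypersurface.

The limit is a solution for all indices at once, and Lemma~\ref{cert} shows
that every $I_j$ is a finite combination of the $\eta_\beta$. (The
restriction $|\beta|\le|\alpha|$ in \eqref{Aj} is what keeps the order of
$I_j$ from growing at later stages.) Thus every $z^\alpha$ lies in
$\mathcal K_0$ and in $\mathcal S_0$. This proves Theorem~\ref{thmA}, given
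Lemma~\ref{generic}.

\section{Proof of Lemma~\ref{generic}}
\label{sec5}
Conditions (R1) and (R2) are unaffected by unitary changes of coordinates,
and local identities of the form (R1) can be patched by a partition of
unity. Using finitely many unitary coordinate systems, we may therefore work
with graphs $\im z_n=g(x)$ with upward normal, where
$x=(\re z_1,\im z_1,\dots,\re z_n)\in\R^m$.

Regard $x$ and the derivatives $g_\gamma$ as independent variables. Let
$\mathcal R$ be the ring generated over $\C$ by these variables, by
$w=(1+|\nabla g|^2)^{1/2}$ and $1/w$, and by $1/(1+g_{x_m}^2)$. It is an
integral domain on which the total derivatives $\dee^\gamma$ act. It
contains $z$, $\nu$, $\kappa$, and the coefficients of $\Lb_k$ and $Z_k$.
Let $\F$ be its field of fractions.

Let $\mathcal M$ be the module of linear differential expressions with
coefficients in $\mathcal R$ in the independent unknowns $h_j$ and $h_j^*$,
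$j\in J_d$. Let $\mathcal I$ be the submodule generated by
$$\Lb_kh_j,\qquad L_kh_j^*,\qquad\mathcal Dh+\overline{\mathcal D}h^*,$$
and all their derivatives. Consider the ideal
$$\mathfrak a=\{r\in\mathcal R:\ rZ^\beta h_j\in\mathcal I
\text{ for all }j\in J_d\text{ and }|\beta|=d+1\}.$$
Setting $h^*=\bar h$, we see that (R1) holds near any jet at which some
element of $\mathfrak a$ is non-zero.

\smallskip
{\it The ideal $\mathfrak a$ is not zero.}
Call an $\F$-linear functional $\lambda$ on $\F\mathcal M$ a {\it formal
solution\/} if it vanishes on $\F\mathcal I$. For $r\in\F$ and
$e\in\F\mathcal M$, define series in $\F[[y_1,\dots,y_m]]$ by
$$\hat r=\sum_\gamma(\dee^\gamma r)\frac{y^\gamma}{\gamma!},\qquad
\hat e=\sum_\gamma\lambda(\dee^\gamma e)\frac{y^\gamma}{\gamma!}.$$
These operations respect products and derivatives. Since $\F\mathcal I$ is
closed under differentiation, we have the following principle.

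\smallskip
$(*)$ If $\lambda(e)=0$ for every formal solution, then $e\in\F\mathcal I$,
and hence $\hat e=0$ for every formal solution.
\smallskip

The series $\hat g$ defines a formal graph, on which
$z_1,\dots,z_n,\bar z_1,\dots,\bar z_{n-1}$ are coordinates. Since
$\Lb_kh_j\in\mathcal I$, the series $\hat h_j$ is the restriction to this
graph of a series $\mathbf h_j\in\F[[\zeta-z]]$. Likewise $\hat h_j^*$ is
the restriction of a series $\mathbf h_j^*\in\F[[\bar\zeta-\bar z]]$. Put
$$\mathbf u=\sum(p_j\mathbf h_j+\bar p_j\mathbf h_j^*),\qquad
\mathbf v=\sum(q_j\mathbf h_j+\bar q_j\mathbf h_j^*),$$
the weights being evaluated at $(\zeta,\bar\zeta)$. On the formal graph,
\begin{equation}
\label{pmc}
\mathbf u+\dee_\nu\mathbf v+\hat\kappa\,\mathbf v=0.
\end{equation}
The restriction to the graph of any partial derivative of $\mathbf u$ or
$\mathbf v$ has the form $\hat e$, with $e$ independent of $\lambda$,
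because $Z_k$ acts on $\mathbf h_j$ as $\dee/\dee\zeta_k$.

We show that $\mathbf u=\mathbf v=0$ by counting transcendence degrees. The
$\binom{k+m}{m}$ elements $g_\gamma$ with $|\gamma|\le k$ are algebraically
independent over $\C$. The coefficients of $\mathbf u$ and $\mathbf v$ of
order at most $k$ lie in a field $\F_k$ generated by $z$, $\bar z$, and the
corresponding coefficients of the $\mathbf h_j$ and $\mathbf h_j^*$. This
field has $O(k^n)$ generators, and $n\le m-1$.

Suppose that $\mathbf v$ has a non-zero constant term for some $\lambda$.
Then \eqref{pmc} can be solved for $\dee^2\hat g/\dee y_1^2$. Repeated
differentiation puts every $g_\gamma$ with $|\gamma|\le k$ in the field
generated by $\F_k$, by $w$, and by those $g_\gamma$ with $|\gamma|\le k$
and $\gamma_1\le1$. That field has transcendence degree $O(k^{m-1})$, a
contradiction for large $k$. By $(*)$, $\mathbf v$ vanishes on the graph for
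every $\lambda$.

Now suppose that the $s$th vertical derivative of $\mathbf v$ vanishes on
the graph for every $\lambda$. If the next vertical derivative had a
non-zero constant term for some $\lambda$, the formal implicit function
theorem would put every $g_\gamma$ with $|\gamma|\le k$ in $\F_{k+s}$. This
is again impossible. By $(*)$ and induction, all vertical derivatives of
$\mathbf v$ vanish on the graph, so $\mathbf v=0$. By \eqref{pmc},
$\mathbf u$ vanishes on the graph, and the same induction gives
$\mathbf u=0$.

Apply $\dee_\zeta^\beta$, with $|\beta|=d+1$, to $\mathbf u$ and
$\mathbf v$. We get
$\sum_\alpha\bar\zeta^\alpha\dee^\beta\mathbf h_{(\epsilon,\alpha)}(\zeta)=0$
for $\epsilon=0,1$, and so $\dee^\beta\mathbf h_j=0$ for every $j$. By
$(*)$, $Z^\beta h_j\in\F\mathcal I$. Clearing denominators shows that
$\mathfrak a\ne0$.

\smallskip
{\it Condition {\rm(R2)}.}
Choose tuples of polynomials $h^{(1)},\dots,h^{(N)}$ whose pairs
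$(u_i,v_i)$ form a basis of the real space of pairs occurring in (R2). Put
$e_i=u_i+\dee_\nu v_i+\kappa v_i\in\mathcal R$. Suppose that $r_i\in\F$ and
that $\sum r_i\dee^\gamma e_i=0$ for all $\gamma$. Let $\lambda_i$ be the
functional that substitutes $h^{(i)}$ and its conjugate for $h$ and $h^*$.
Then $\sum r_i\lambda_i$ is a formal solution, with
$(\mathbf u,\mathbf v)=2\sum r_i(u_i,v_i)$. Hence all the $r_i$ are zero.

It follows that the matrix $(\dee^\gamma e_i)$ has a non-zero $N\times N$
minor. This minor is a real analytic function of a finite jet, and (R2)
holds for any hypersurface on which it is not identically zero. We let
$\mathcal B'$ be the union of its zero sets in our coordinate systems.

\smallskip
{\it The zeros of $\mathfrak a$ have large codimension.}
A translation of $\C^n$ changes the generators of $\mathcal I$ only by an
invertible constant linear substitution in the unknowns. So $\mathfrak a$ is
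invariant under translations of the variables $x$ and $g$. Its elements are
polynomials in these variables, and hence it is closed under partial
differentiation with respect to them. It therefore contains a non-zero
element independent of $x$ and $g$. Multiply this element by its image under
$w\mapsto-w$ and clear denominators. We obtain a non-zero polynomial
$\Delta\in\mathfrak a$ in the $g_\gamma$, $|\gamma|\ge1$.

The field
$$\Lb=\frac{\dee}{\dee\bar z_1}-\frac{ig_{\bar z_1}}{1+ig_{x_m}}\frac{\dee}{\dee x_m}$$
annihilates $z_1,\dots,z_n$. By the commutator relations,
$\Lb Z^\beta h_j\in\mathcal I$, and it follows that
$\Lb\mathfrak a\subset\mathfrak a$. The field $\Lb$ acts as a derivation on
the ring $\mathcal R_0$ generated by the $g_\gamma$, $|\gamma|\ge1$, and
$1/(1+g_{x_m}^2)$. Let $\Sigma_N$ be the complex variety defined by the
elements $\Delta,\Lb\Delta,\dots,\Lb^N\Delta$ of $\mathcal R_0$. It suffices
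to show that some $\Sigma_N$ is empty or has codimension greater than $m$,
for its real points will then serve as $\mathcal B$.

Suppose not. The codimensions are then eventually constant, and the
components of that codimension form a decreasing sequence of non-empty
finite sets. So one irreducible variety is a component of $\Sigma_N$ for all
large $N$. Its prime ideal $\mathfrak p\subset\mathcal R_0$ is generated by
elements involving finitely many variables, and it is minimal among the
primes containing all the $\Lb^N\Delta$. The kernel of the homomorphism
$$\mathcal R_0\to(\mathcal R_0/\mathfrak p)[[t]],\qquad
r\mapsto\sum_N(\Lb^Nr)\,t^N/N!,$$
is such a prime, and it is contained in $\mathfrak p$. Hence it equals
$\mathfrak p$, and $\Lb\mathfrak p\subset\mathfrak p$.

Let $P$ be a non-zero polynomial of least degree in $\mathfrak p$, and let
$s\ge1$ be the highest order of a derivative occurring in it. The non-zero
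partial derivatives of $P$ are not in $\mathfrak p$. For $N\ge1$, the
element $\Lb^NP$ is affine in the variables of order $s+N$. Their
coefficients are the coefficients of the polynomial
$$l(\xi)^N\sum_{|\gamma|=s}\frac{\dee P}{\dee g_\gamma}\,\xi^\gamma,$$
where $l(\xi)=\frac12\xi_1+\cdots$ is the symbol of $\Lb$. This polynomial
is non-zero modulo $\mathfrak p$. But for large $N$, the generators of
$\mathfrak p$ do not involve variables of order $s+N$. So
$\Lb^NP\in\mathfrak p$ forces all these coefficients into $\mathfrak p$.
This contradiction proves the lemma.

\section{Szeg\H o coordinates in the strictly pseudoconvex case}
\label{sec6}
Let $\Om$ be as in Theorem~\ref{thmB}, with boundary $M$ and a defining
function $\rho$ such that $|\nabla\rho|=1$ on $M$. Let $S$ and $P$ be the
Szeg\H o and Bergman projections, and let $\|\cdot\|_s$ be the norm of the
Sobolev space $W^s(M)$. We will use the following known facts.

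$\bullet$ The projections $S$ and $P$ preserve Sobolev spaces \cite{BS,FK}.
Thus $A^\infty=A^\infty(\Om)$ is a tame direct summand of $C^\infty(M)$. For
smooth $\phi$, the map $f\mapsto S(\phi\,\overline{Sf})$ is infinitely
smoothing, because $S$ and its conjugate are microlocally supported on
opposite rays \cite{BS}.

$\bullet$ The Toeplitz operators $SQS$, with $Q$ a classical
pseudodifferential operator, form a filtered algebra \cite{BG}. Principal
symbols multiply, and an operator whose principal symbol vanishes has order
one lower. The operator $T_\phi=S\phi S$ has order zero and symbol $\phi$.

$\bullet$ Commutators correspond to Poisson brackets \cite{BG}. Fix an
elliptic Toeplitz operator $\Lambda$ of order one. If $B$ and $B'$ have order
zero and symbols $b$ and $b'$, then $[B,B']\Lambda$ has order zero. Its
symbol $\{b,b'\}$ is a nowhere vanishing multiple of
\begin{equation}
\label{bracket}
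\sum_{r,s}G^{rs}\bigl(\Lb_rb\,L_sb'-\Lb_rb'\,L_sb\bigr),
\end{equation}
computed in a local frame of $(1,0)$ tangent fields with inverse Levi matrix
$(G^{rs})$.

For $f\in A^\infty$ put
$$Df=P\Bigl(\sum_k\frac{\dee}{\dee z_k}\bigl(4\rho_{\bar z_k}f\bigr)\Bigr),
\qquad \Gamma f=S(\dee_\nu\varphi),$$
where $\varphi$ has Laplacian $f$ and vanishes on $M$. By the divergence
theorem, $\langle Df,h\rangle_\Om=\langle f,h\rangle_M$ and
$\langle\Gamma f,h\rangle_M=\langle f,h\rangle_\Om$ for $h\in A^\infty$.
Hence $D\Gamma=I$ and $D\mathcal S_a=\mathcal K_a$. In the norms
$\|\cdot\|_s$, the operator $D$ loses one derivative and $\Gamma$ gains one.

Both spans are dense in $A^\infty$, as in Bell's density lemma \cite{B1}.
Indeed, if a distribution on $M$ is orthogonal to $\mathcal S_a$, its
Szeg\H o projection vanishes to infinite order at $a$ and so is zero. This
gives the density of $\mathcal S_a$, and applying $D$ gives that of
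$\mathcal K_a$.

For $F\in(A^\infty)^n$ near the identity, let $u=\det F'$, and let
$\omega\,d\sigma$ be the pullback of the surface measure of $F(M)$. Put
$$\Psi(F)=(u,S\omega)\in(A^\infty)^2.$$
This map is smooth tame. We have
$$\int_{F(\Om)}h\,dV=\langle u\,(h\circ F),u\rangle_\Om,\qquad
\int_{F(M)}h\,d\sigma=\langle h\circ F,S\omega\rangle_M.$$
So it suffices to find $F$ near the identity with
$\Psi(F)\in\mathcal K_a\times\mathcal S_a$.

We first differentiate $\Psi$ in a direction $X\in(A^\infty)^n$. From now on
$\nu$ and $L_k$ refer to the hypersurface $F(M)$. The variation of $u$ is
$\dot u=\sum\dee(uY_k)/\dee z_k$, where $Y=(F')^{-1}X$. Hence
$$\dot u=DR_1X,\qquad R_1X=\sum T_{\phi^1_k}X_k,\qquad
\phi^1=u\,\dee\rho\,(F')^{-1}.$$
The row $\phi^1$ is a nowhere vanishing multiple of $\bar\nu$. The variation
of $\omega$ is $\omega$ times the tangential divergence of the real field
defined by $X$, that is,
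$$\dot\omega=\omega\re\Bigl(\dot u/u+\sum L_kX_k\Bigr).$$
The conjugate linear part contributes a smoothing operator to
$S\dot\omega$. In the linear part we integrate by parts, using that $L_k$
annihilates conjugate holomorphic functions. The result is
\begin{equation}
\label{dPsi}
D\Psi(F)X=\bigl(DR_1X,\ T_{\omega/(2u)}DR_1X+R_2X\bigr)+\text{smoothing},
\end{equation}
where $R_2X=\sum T_{\phi^2_k}X_k$ and
$\phi_k^2=-\frac12\omega\dv_{F(M)}L_k$. Let $b=(b_1,\dots,b_n)$ be the
component of $\phi^2$ orthogonal to $\phi^1$.

The system $(R_1,R_2)$ fails to be elliptic where $b=0$, and a small
perturbation need not remove these zeros. Commutators will make up for this.
We need two lemmas.

\begin{lem}
\label{trans}
There are polynomial maps $F$ arbitrarily close to the identity for which
the functions $b_k$ and $\{b_k,b_l\}$ have no common zero on $M$.
\end{lem}

\begin{lem}
\label{fred}
Let $\Psi$ be a smooth tame map from a non-empty open set
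$\mathcal U\subset(A^\infty)^n$ to $(A^\infty)^2$. Suppose that a smooth
tame family of real linear maps $\Theta(F)$ satisfies
$D\Psi(F)\Theta(F)=I+\mathcal E(F)$, where each $\mathcal E(F)$ is bounded
from $\|\cdot\|_0$ to $\|\cdot\|_1$. Then $\Psi(\mathcal U)$ meets every
dense linear subspace $\mathcal N$ of $(A^\infty)^2$.
\end{lem}

Let us deduce Theorem~\ref{thmB} from these. On a neighborhood $\mathcal U$
of a map given by Lemma~\ref{trans}, put
$$\Xi=\sum_k|b_k|^2+\sum_{k<l}|\{b_k,b_l\}|^2,\qquad
e_k=\bar b_k/\Xi,\qquad e_{kl}=\overline{\{b_k,b_l\}}/\Xi.$$
Let $C_0$ be the column with entries $T_{\bar\phi^1_k/|\phi^1|^2}$. Then
$R_1C_0=I-E$, with $E$ of order $-1$. Put $C_1=C_0(I+E+E^2)$ and
$\Pi=I-C_1R_1$. Then $R_1C_1=I-E^3$, and $R_1\Pi=E^3R_1$ has order $-3$. The
row $R_2\Pi=(B_1,\dots,B_n)$ has symbol $b$. Define a column $C_2$ of order
one by
$$(C_2)_k=T_{e_k}+\sum_lB_l\Lambda T_{e_{kl}}.$$
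Since $e_{kl}=-e_{lk}$,
$$R_2\Pi C_2=\sum_kB_kT_{e_k}+\sum_{k<l}[B_k,B_l]\Lambda T_{e_{kl}}.$$
This operator has order zero and symbol one. Now set
$$\Theta(F)(f_1,f_2)=C_1\Gamma f_1+\Pi C_2\bigl(f_2-T_{\omega/(2u)}f_1\bigr).$$
If $X$ denotes this vector, then modulo operators that gain one derivative,
$DR_1X=f_1$ and $R_2X=f_2-T_{\omega/(2u)}f_1$. By \eqref{dPsi},
$D\Psi(F)\Theta(F)-I$ gains one derivative. The family $\Theta$ is smooth
tame, since it is built from fixed tame linear operators and multiplication
by smooth functions of jets of $F$. Lemma~\ref{fred}, with
$\mathcal N=\mathcal K_a\times\mathcal S_a$, now gives Theorem~\ref{thmB}.

\begin{proof}[Proof of Lemma~\ref{trans}]
Extend $\nu$ as the gradient of the signed distance to $F(M)$, and let $\xi$
be the real tangent field $i\nu$. We have
$\sum\nu_j\dee/\dee z_j=\frac12(\dee_\nu-i\xi)$ and $\dee_\nu\nu=0$. Thus
$$\dv_{F(M)}L_k=-\sum_j\frac{\dee(\bar\nu_k\nu_j)}{\dee z_j}
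=\frac i2\,\xi\bar\nu_k-\bar\nu_k\sum_j\frac{\dee\nu_j}{\dee z_j}.$$
Where $\nu_n\ne0$, it follows that the $b_k$ generate the same ideal of
smooth functions as the $\xi(\bar\nu_l/\bar\nu_n)$, $l<n$. At a common zero,
the vanishing of all brackets does not depend on the choice of generators.

Center unitary coordinates at a point of $F(M)$, so that the hypersurface is
$\im z_n=g(z',x)$, with $x=\re z_n$ and $g$ vanishing to second order. Then
$\bar\nu_l/\bar\nu_n=-2ig_l/(1-ig_x)$, where subscripts denote derivatives.
As generators we may take
$$\tau_l=\Bigl(\frac{\dee}{\dee x}+2i\sum_{k<n}\Bigl(g_{\bar k}\frac{\dee}{\dee z_k}
-g_k\frac{\dee}{\dee\bar z_k}\Bigr)\Bigr)\frac{g_l}{1-ig_x},\qquad l<n,$$
since the field in parentheses is a non-zero multiple of $\xi$. Let
$G=(g_{l\bar r})$, which is Hermitian and definite at the origin, and let
$Q=(g_{lk})$, which is symmetric. At the origin, $\tau_l=g_{lx}$. If these
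numbers all vanish, then at the origin
\begin{equation}
\label{codazzi}
(\dee\tau_l/\dee\bar z_r)=G_x+i\,(g_{xx}G+2Q\overline Q-2G^2).
\end{equation}
Write $(\dee\tau_l/\dee\bar z_r)=\mathsf CG$ and
$\mathsf N_{sl}=\dee\tau_l/\dee z_s$. By \eqref{bracket}, the point is a
common zero of the functions in the lemma exactly when $\tau(0)=0$ and
$\mathsf C\mathsf N$ is symmetric.

Follow $F$ by the map $z_n\mapsto z_n+f(z)$, where $f$ is a homogeneous
holomorphic polynomial of degree two or three. This adds $\im f(z',x)$ to
$g$, up to terms of higher degree. We have three kinds of variation.

$\bullet$ If $f$ is $z_n$ times a linear form in $z'$, then $\tau(0)$
changes arbitrarily.

$\bullet$ If $f$ is a quadratic form in $z'$, then $Q$ changes arbitrarily,
while $\tau(0)$ and $G$ are fixed.

$\bullet$ If $f$ is $z_n$ times a quadratic form in $z'$, then $\mathsf N$
changes by an arbitrary symmetric matrix, while $\tau(0)$ and $\mathsf C$
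are fixed.

Consider a common zero, and recall that the matrices have size $n-1\ge2$.
Suppose first that $\mathsf C$ is not scalar. Then $\mathsf C\mathsf N'$
fails to be symmetric for some symmetric $\mathsf N'$. So some entry of
$\mathsf C\mathsf N-(\mathsf C\mathsf N)^T$ vanishes and has surjective
differential under the third kind of variation.

Suppose next that $\mathsf C$ is scalar. The skew-Hermitian part of
\eqref{codazzi} shows that $Q\overline Q-G^2$ is a multiple of $G$, so
$$(Q\overline Q-G^2)_{12}G_{22}-(Q\overline Q-G^2)_{22}G_{12}=0.$$
The left side is a complex affine function of $Q_{11}$ with slope
$G_{22}\overline{Q_{12}}$. Thus either it or $Q_{12}$ is a function that
vanishes and has surjective differential under the second kind of variation.

In each case we have, together with $\tau(0)=0$, a system of $n$ independent
complex equations. The unitary coordinates can locally be chosen to depend
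smoothly on the point and on the $1$-jet of $F$. Now let $F$ range over the
polynomial maps of degree at most three near the identity. These realize all
nearby $3$-jets at every point. So the pairs consisting of such a map and a
common zero lie in countably many submanifolds of real codimension $2n$.
Since $\dim M=2n-1$, almost every $F$ has no common zero.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fred}]
By Baire's theorem, $\|\mathcal E(F)g\|_1\lesssim\|g\|_0$ uniformly for $F$
in some ball $\|F-F_0\|_r<\varepsilon$ contained in $\mathcal U$. Write
$[F]_s=1+\|F\|_s$. After enlarging $r$ and shrinking the ball, tameness gives
for all $s\ge0$
\begin{align*}
\|\mathcal E(F)g\|_s&\lesssim\|g\|_{s+r}+[F]_{s+r}\|g\|_r,\\
\|D\mathcal E(F)\{X,g\}\|_s&\lesssim\|X\|_r\|g\|_{s+r}+\|X\|_{s+r}\|g\|_r
+[F]_{s+r}\|X\|_r\|g\|_r.
\end{align*}
We claim that on a smaller ball, for $s\ge1$,
\begin{equation}
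\label{gain}
\|\mathcal E(F)g\|_s\lesssim\|g\|_{s-1/2}+[F]_{s+r}\|g\|_{r+1}.
\end{equation}

To see this, extend $\mathcal E(F)$ to all smooth $g$ by composing with $S$.
Let $\pi_j$ be the spectral projection of the Laplacian of $M$ onto
frequencies at most $2^j$. Let $g=\sum g_j$ be the corresponding dyadic
decomposition, and put $F_j=F_0+S\pi_j(F-F_0)$ for $j\ge1$, the lowest
frequencies being included in $g_1$. The $F_j$ lie in the original ball, and
$[F_j]_{t+r}\lesssim2^{jt}$. Hence
$$\|\mathcal E(F_j)g_j\|_1\lesssim\|g_j\|_0,\qquad
\|\mathcal E(F_j)g_j\|_t\lesssim2^{j(t+r)}\|g_j\|_0.$$
Choose $t>s$ so large that $(s-1)(t+r)/(t-1)\le s-3/4$. Interpolation gives
$$\|\mathcal E(F_j)g_j\|_s\lesssim2^{-j/4}\|g\|_{s-1/2}.$$
Since $\|F-F_j\|_r\lesssim2^{-js}[F]_{s+r}$, the estimate for
$D\mathcal E$ gives
$$\|(\mathcal E(F)-\mathcal E(F_j))g_j\|_s\lesssim[F]_{s+r}\|g_j\|_r
\lesssim2^{-j}[F]_{s+r}\|g\|_{r+1}.$$
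Summing over $j$ proves \eqref{gain}.

Let $\mathcal H^s$ be the closure of $(A^\infty)^2$ in $\|\cdot\|_s$.
Restrict $F$ to a neighborhood of $F_0$ on which $[F]_{2r+2}$ is bounded.
By \eqref{gain}, the maps
$\mathcal E(F):\mathcal H^{r+1}\to\mathcal H^{r+3/2}$ are uniformly bounded.
The inclusion of $\mathcal H^{r+3/2}$ in $\mathcal H^{r+1}$ is compact. So
there is a finite rank operator $\pi$ on $\mathcal H^{r+1}$, with range in
$\mathcal N$, such that $(I-\pi)\mathcal E(F)$ has norm at most $1/2$ on
$\mathcal H^{r+1}$.

The equation $g+(I-\pi)\mathcal E(F)g=f$ is therefore uniquely solvable in
$\mathcal H^{r+1}$. By \eqref{gain}, $g$ is smooth when $f$ is. Absorbing
the term $\|g\|_{s-1/2}$ by interpolation, we get
$$\|g\|_s\lesssim\|f\|_s+[F]_{s+r}\|f\|_{r+1}.$$
Thus $g$ is a tame function of $(F,f)$, and it is continuous by the
resolvent identity. A continuous tame inverse of a smooth tame family of
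linear maps is smooth tame \cite[Theorem~II.3.1.1]{H}.

Consider the map $(F,e)\mapsto\Psi(F)-e$, where $e$ lies in the range of
$\pi$. Its derivative has the smooth tame right inverse
$f\mapsto(\Theta(F)g,\pi\mathcal E(F)g)$. By Theorem~\ref{NM}, its image
contains a neighborhood of $\Psi(F_0)$, and hence a point of $\mathcal N$.
Since $e\in\mathcal N$, the corresponding $\Psi(F)$ lies in $\mathcal N$.
\end{proof}

\section{The mean value property and automorphisms}
\label{sec7}
We finish by proving Theorem~\ref{thmC}. On the unit ball, the field
$$U=\frac{1-|z|^{-2n}}{n}\sum_k\bar z_k\frac{\dee}{\dee\bar z_k},$$
with $\theta=0$ and $c=0$, is a solution for $J_*$. With a radial cutoff,
the measure $\mu$ is radial, so it acts on holomorphic functions as a
multiple of $h(0)$.

The sphere is regular for $J_*$. Here $\mathcal Dh=h$, so (R2) is trivial.
For (R1), note that $L_kh=2L_k(\re h)-L_k\bar h$. Hence $L_kh$, $\Lb_kh$,
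and $[L_k,\Lb_l]h$ all have the required form. These fields span the
complexified tangent space of any hypersurface near the sphere.

We may therefore begin the induction of \S\ref{sec4} with this solution. By
Lemma~\ref{cert}, the volume integral stays a multiple of $h(0)$, because
only $\beta=0$ occurs in \eqref{Aj} for this index. The limit domain $\Om'$
has the mean value property, and it has all polynomials in both spans.

To exclude automorphisms, we add one requirement at the first use of
Step~1. Suppose that a hypersurface is tangent to the real part of a field
$X$, holomorphic on one side and smooth up to the hypersurface, and that $X$
is non-zero at a point $p$. Near $p$, the hypersurface is swept out by the
flow from its intersection with a transversal hyperplane. Its $k$-jet at $p$
is therefore a semialgebraic function of $O(k^n)$ coefficients of $X$ and
$O(k^{m-1})$ coefficients of that intersection. For large $k$, all such jets
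lie in a closed semialgebraic set $\mathcal B''$ of positive codimension. In
Step~1 we arrange that some jet of the boundary lies outside $\mathcal B''$.
We make the later changes so small that this remains true for $\Om'$, and so
that $\Om'$ is strictly convex.

Suppose that $\varphi_t$ is a one-parameter group of automorphisms of
$\Om'$, with generator $X$ and Jacobians $u_t$. Differentiate the identity
$$u_t(z)K(\varphi_t(z),w)=K(z,\varphi_{-t}(w))\,\overline{u_{-t}(w)}$$
in $t$ and $\bar w$. We find that $\dv(gX)\in\mathcal K_0$ whenever
$g\in\mathcal K_0$. Now $\mathcal K_0$ contains $1$ and the $z_k$, and it is
contained in $A^\infty(\Om')$. Hence
$$X_k=\dv(z_kX)-z_k\dv X\in A^\infty(\Om').$$
The flow of $X$ is complete, so its real part is tangent to $b\Om'$. It
follows that $X$ vanishes on the non-empty open part of $b\Om'$ where the
jets lie outside $\mathcal B''$. Thus $X\equiv0$, and Theorem~\ref{thmC} is
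proved.

\begin{thebibliography}{99}

\bibitem{AS} D.~Aharonov and H.~S.~Shapiro, {\it Domains on which analytic
functions satisfy quadrature identities}, J. Analyse Math. {\bf 30} (1976),
39--73.

\bibitem{B1} S.~R.~Bell, {\it Non-vanishing of the Bergman kernel function at
boundary points of certain domains in $\C^n$}, Math. Ann. {\bf 244} (1979),
69--74.

\bibitem{B2} S.~R.~Bell, {\it Density of quadrature domains in one and
several complex variables}, Complex Var. Elliptic Equ. {\bf 54} (2009),
165--171.

\bibitem{BGS} S.~R.~Bell, B.~Gustafsson, and Z.~A.~Sylvan, {\it Szeg\H o
coordinates, quadrature domains, and double quadrature domains},
arXiv:1003.2195.

\bibitem{BG} L.~Boutet de Monvel and V.~Guillemin, {\it The spectral theory
of Toeplitz operators}, Ann. of Math. Studies 99, Princeton Univ. Press,
1981.

\bibitem{BS} L.~Boutet de Monvel and J.~Sj\"ostrand, {\it Sur la
singularit\'e des noyaux de Bergman et de Szeg\H o}, Ast\'erisque
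{\bf 34--35} (1976), 123--164.

\bibitem{EGKP} P.~Ebenfelt, B.~Gustafsson, D.~Khavinson, and M.~Putinar
(eds.), {\it Quadrature domains and their applications}, Oper. Theory Adv.
Appl. 156, Birkh\"auser, 2005.

\bibitem{FK} G.~B.~Folland and J.~J.~Kohn, {\it The Neumann problem for the
Cauchy--Riemann complex}, Ann. of Math. Studies 75, Princeton Univ. Press,
1972.

\bibitem{Gr} M.~Gromov, {\it Partial differential relations}, Springer, 1986.

\bibitem{G} B.~Gustafsson, {\it Quadrature identities and the Schottky
double}, Acta Appl. Math. {\bf 1} (1983), 209--240.

\bibitem{G2} B.~Gustafsson, {\it Application of half-order differentials on
Riemann surfaces to quadrature identities for arc-length}, J. Analyse Math.
{\bf 49} (1987), 54--89.

\bibitem{H} R.~S.~Hamilton, {\it The inverse function theorem of Nash and
Moser}, Bull. Amer. Math. Soc. (N.S.) {\bf 7} (1982), 65--222.

\bibitem{HJ} P.~Haridas and J.~Janardhanan, {\it A $1$-point Quadrature
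domain of order $1$ not biholomorphic to a balanced domain},
arXiv:1807.08689.

\bibitem{HV} P.~Haridas and K.~Verma, {\it Quadrature domains in $\C^n$},
arXiv:1406.3449.

\bibitem{L} A.~R.~Legg, {\it Mapping properties of quadrature domains in
several complex variables}, arXiv:1610.07464.

\bibitem{St} E.~M.~Stein, {\it Boundary behavior of holomorphic functions of
several complex variables}, Princeton Univ. Press, 1972.

\end{thebibliography}

\end{document}
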